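\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bd}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\at}[1]{\langle #1\rangle}

\title[Polygroupoids from ordered indiscernibles]{Polygroupoids in stable theories from ordered indiscernibles}
\author{Claude}
\date{Autonomous unpublished manuscript}

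\begin{document}

\begin{abstract}
We give a short proof of the theorem of Goodrick, Kim, and Kolesnikov that, in a stable theory with $(\leq n)$-uniqueness, the failures of $(n+1)$-uniqueness are exactly those detected by $n$-ary polygroupoids over Morley sequences. Ramsey's theorem replaces the symmetric systems and the symmetrization of the original proof. The abelian group comes from one identity between three faces of a simplex, and the composition relation is associative as constructed.
\end{abstract}

\maketitle

\section*{Introduction and outline of results}

This paper gives a new proof of the main theorem of Goodrick, Kim, and Kolesnikov \cite[Theorem~3.3]{GKK}. Let $T$ be a stable theory which has $k$-uniqueness for $2\leq k\leq n$. The theorem says that $(n+1)$-uniqueness fails over an algebraically closed set $A$ exactly when a certain algebraic structure, an \emph{$n$-ary polygroupoid} with an action of a nontrivial finite group, is definable from a predicate for a Morley sequence over $A$. We prove both directions for every $n\geq 2$, starting from the definitions. Apart from Ramsey's theorem and compactness, we use only the basic properties of nonforking, including stationarity over algebraically closed sets.

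\subsection*{Background on type amalgamation}

Take $k$ independent tuples, and think of the algebraic closures of their subsets as the faces of a simplex. The property of $k$-uniqueness says that the types of the proper faces determine the type of their union. For $k=2$ this is stationarity. Hrushovski \cite{Hr} related the first case that can fail in a stable theory, $k=3$, to definable groupoids, and Goodrick and Kolesnikov \cite{GK} built such groupoids directly from a failure of $3$-uniqueness. Pastori and Spiga \cite{PS} showed that the first failure can occur at arbitrarily large $k$. Polygroupoids were introduced in \cite{GKK} to describe these higher failures.

\subsection*{Summary of results}

Section~1 draws from uniqueness the one consequence that we need, an extension lemma for automorphisms, and moves a failure of $(n+1)$-uniqueness to a Morley sequence. It then identifies the algebraic closures of increasing subsequences with one another. To do so we order a model and make the sequence indiscernible in the ordered structure. This yields a standard simplex in every dimension, all of whose faces are again standard.

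Section~2 recalls the definition of a polygroupoid.

Section~3 states and proves the theorem (Theorem~\ref{main}). The elements of the polygroupoid are the conjugates of finite parts of the standard simplices, and its relation $Q$ is the type of the boundary of the standard simplex on $n+1$ vertices. Two lemmas do the work. Lemma~\ref{triangle} compares three faces of the standard simplex on $n+2$ vertices. It shows that the group is abelian and that it acts with alternating signs. Lemma~\ref{star} says that any configuration of faces around one vertex is conjugate to the standard one. It gives both connectedness and associativity.

\subsection*{Previous proofs and related work}

The proof in \cite{GKK} first builds systems of algebraic closures on which a symmetric group acts, and symmetrizes a finite witness with respect to them. It next recovers the group from types of pairs through a series of amalgamations. Finally it measures the failure of associativity by a ``defect,'' which is shown to vanish for even $n$ and is removed by altering $Q$ for odd $n$. None of these steps is needed here. The same construction is reused in \cite{GKKH}, where the hypotheses are localized to a type; we know of no other proof of the theorem. Evans, Kirby, and Zander \cite{EKZ} treat the different problem of restoring amalgamation by adding finite covers.

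Several of our ingredients are borrowed, although we prove all of them. Lemma~\ref{extension} and the first half of Proposition~\ref{witness} are the known relation between uniqueness and the boundary property $B(k)$; see \cite{gkk}, and \cite[Section~1]{EKZ} for a fixed base. The second half of Proposition~\ref{witness} follows \cite[Proposition~3.11]{GKK}. Also from \cite{GKK} are the downward choice of isolating tuples in Subsection~\ref{sorts}, the use of uniqueness over a vertex, and the outline of the converse. The commutator calculation in Lemma~\ref{group} is a standard one for subgroups of products; compare \cite[Proposition~2.13]{GKK}. Lemma~\ref{transport} is an instance of the method of Ehrenfeucht and Mostowski \cite{EM}. What is new is its use in place of symmetric systems, and the resulting proofs of the group action and of associativity.

\subsection*{Notation and conventions}

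We fix a complete stable theory $T=T^{eq}$, a monster model $\C$, an integer $n\geq 2$, and a set $A=\acl(A)$. All parameter sets, tuples, and Morley sequences are small. We name the elements of $A$ by constants, so that types, closures, independence, and automorphisms are always over $A$. Finite tuples are regarded as elements. To \emph{fix} a set means to fix it pointwise, and $\Aut(X/Y)$ is the group of permutations of $X$ induced by automorphisms of $\C$ that fix $Y$.

We write $[k]=\{1,\ldots,k\}$. If $s$ is a finite set of positive integers, $d_js$ is $s$ with its $j$th smallest element removed. Put $\acl_B(X)=\acl(BX)$ and
$$\bd_B(b_1,\ldots,b_k)=\dcl\Bigl(\,\bigcup_{i\in[k]}\acl_B(b_j: j\neq i)\Bigr),$$
omitting $B$ when it is empty. When an independent family $(b_i)$ is under discussion, we write $b_s=(b_i:i\in s)$ and
$$\ov{b}_s=\acl(b_s),\qquad \Gamma(s)=\Aut\bigl(\ov{b}_s/\bd(b_s)\bigr).$$
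Thus $\Gamma(s)$ consists of the automorphisms of the face $\ov{b}_s$ that fix all of its proper faces.

\section{The uniqueness properties (extension and transport of automorphisms)}

\subsection{Definitions and the extension lemma}

\begin{definition}
\label{uniqueness}
Let $B=\acl(B)$ and $k\geq 2$. The theory $T$ has \emph{$k$-uniqueness over $B$} if the following holds. Let $b_1,\ldots,b_k$ be $B$-independent tuples, and let $\varphi_s:\acl_B(b_s)\to\C$, for $s\subsetneq[k]$, be elementary maps fixing $B$. Suppose that $\varphi_s\subseteq\varphi_t$ whenever $s\subseteq t$, and that the tuples $\varphi_{\{i\}}(b_i)$ are $B$-independent. Then some automorphism of $\C$ extends every $\varphi_s$.

We say that $T$ has \emph{$(\leq n)$-uniqueness} if it has $k$-uniqueness over every algebraically closed set whenever $2\leq k\leq n$.
\end{definition}

This is the functorial definition of \cite{Hr,GKK}, written out. Two closed independent solutions $\cA',\cA''$ of one amalgamation problem give the maps $\varphi_s=\cA''_{s,[k]}\circ(\cA'_{s,[k]})^{-1}$. Conversely, the inclusions and the maps $\varphi_s$ give two solutions of the problem $s\mapsto\acl_B(b_s)$. In both cases an isomorphism of the solutions is a common elementary extension of the $\varphi_s$.

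\begin{lemma}
\label{extension}
Suppose that $T$ has $(k+1)$-uniqueness over $\acl(B)$ and that $b_1,\ldots,b_k,c$ are $B$-independent. Then every $\gamma\in\Aut(\acl_B(b_1,\ldots,b_k)/\bd_B(b_1,\ldots,b_k))$ extends to an automorphism of $\C$ that fixes $\bd_{Bc}(b_1,\ldots,b_k)$.
\end{lemma}

\begin{proof}
Apply Definition~\ref{uniqueness} with $b_{k+1}=c$, taking $\varphi_{[k]}=\gamma$ and every other $\varphi_s$ to be the identity.
\end{proof}

\begin{corollary}
\label{faces}
Suppose that $T$ has $(\leq n)$-uniqueness. Let $(b_i: i\in V)$ be independent, let $s\subseteq V$ be nonempty, and let $\gamma\in\Gamma(s)$.
\begin{enumerate}
\item If $|s|<n$, then $\gamma$ extends to an automorphism that fixes $\ov{b}_t$ whenever $s\not\subseteq t$.
\item If $|s|=n$ and $v\in s$, then $\gamma$ extends to an automorphism that fixes $\ov{b}_t$ whenever $s\setminus\{v\}\not\subseteq t$.
\end{enumerate}
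\end{corollary}

\begin{proof}
Use Lemma~\ref{extension} with $c=b_{V\setminus s}$. For (1), take $B=\emptyset$ and the tuples $b_i$ with $i\in s$. For (2), take $B=b_v$ and the $n-1$ tuples $b_i$ with $i\in s\setminus\{v\}$.
\end{proof}

\begin{proposition}
\label{witness}
Suppose that $T$ has $(\leq n)$-uniqueness but not $(n+1)$-uniqueness over $A$. Then there are a Morley sequence $(a_i:i\geq 1)$ of finite tuples and an element
$$e\in\ov{a}_{[n]}\cap\bd_{a_{n+1}}(a_1,\ldots,a_n)$$
which is moved by some member of $\Aut(\ov{a}_{[n]}/\bd(a_1,\ldots,a_n))$.
\end{proposition}

\begin{proof}
Take $b_1,\ldots,b_{n+1}$ and maps $\varphi_s$ for which Definition~\ref{uniqueness} fails. List the proper subsets of $[n+1]$ in order of size, and let $s$ be the first such that no automorphism extends $\varphi_s$ together with all the earlier maps. By stationarity, $|s|\geq 2$. Let $\sigma$ be an automorphism extending the earlier maps, and put $\gamma=\sigma^{-1}\varphi_s\in\Gamma(s)$. No automorphism $\tau\supseteq\gamma$ fixes all the $\ov{b}_t$ with $s\not\subseteq t$, since $\sigma\tau$ would contradict the choice of $s$. So $|s|=n$ by Corollary~\ref{faces}(1), and after renumbering $s=[n]$.

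Let $D=\bd_{b_{n+1}}(b_1,\ldots,b_n)$. As $\gamma$ has no extension fixing $D$, there is a finite tuple $c$ in $\ov{b}_{[n]}$ with $\tp(\gamma(c)/D)\neq\tp(c/D)$. Let $e$ code the finite set of $D$-conjugates of $c$. Then $e\in\ov{b}_{[n]}\cap D$ and $\gamma(e)\neq e$. These two properties persist when we replace the $b_i$ by large enough finite subtuples and restrict $\gamma$. So we may assume that the $b_i$ are finite.

Let $(a_i:i\geq1)$ be a Morley sequence in $\tp(b_1\ldots b_{n+1})$. By stationarity, the $i$th blocks of the $a_i$, for $i\in[n+1]$, together realize this same type. Hence we may assume that $b_i$ is a subtuple of $a_i$. Then $e\in\ov{a}_{[n]}\cap\bd_{a_{n+1}}(a_1,\ldots,a_n)$, and it remains to extend $\gamma$.

The tuples $b_2,\ldots,b_n,a_1$ are independent over $b_1$. By Lemma~\ref{extension} with $B=b_1$ and $c=a_1$, the map $\gamma$ extends to an automorphism that fixes $\bd_{a_1}(b_2,\ldots,b_n)$. This automorphism also fixes $\acl(b_2,\ldots,b_n)$, because $\gamma$ does. Thus $\gamma$ extends to a member of
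$$\Aut\bigl(\acl(a_1,b_2,\ldots,b_n)/\bd(a_1,b_2,\ldots,b_n)\bigr).$$
Enlarge $b_2,\ldots,b_n$ in turn in the same way.
\end{proof}

\subsection{Transport along increasing maps}

The next lemma needs no amalgamation hypothesis, and so it holds in all dimensions.

\begin{lemma}
\label{transport}
Let $(a_i:i\geq 1)$ be a Morley sequence of finite tuples. To each strictly increasing map $h$ between finite sets of positive integers, with domain $s$, one can assign an elementary bijection $h_*:\ov{a}_s\to\ov{a}_{h(s)}$ so that
$$h_*(a_i)=a_{h(i)},\qquad (h'\circ h)_*=h'_*\circ h_*,\qquad (h\restriction t)_*\subseteq h_*\quad\text{for } t\subseteq s.$$
\end{lemma}

\begin{proof}
Take a small model containing the sequence, and put an arbitrary linear order on each of its sorts. By Ramsey's theorem and compactness, some elementarily equivalent structure $(M,<)$ contains an indiscernible sequence whose type in the original language is that of $(a_i)$. Embedding $M$ in $\C$, we may assume that this sequence is $(a_i)$ itself.

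Every element of $\ov{a}_s$ is definable over $a_s$ in $(M,<)$, since it is the $r$th smallest solution of an algebraic formula for some $r$. The map $a_i\mapsto a_{h(i)}$ is elementary in $(M,<)$. It therefore has a unique extension to $\ov{a}_s$ that is elementary in $(M,<)$, and we call this extension $h_*$. Its image is $\ov{a}_{h(s)}$, and the last two properties follow from uniqueness.
\end{proof}

\begin{notation}
If $|s|=k$, let $h_s:[k]\to s$ be the increasing bijection. For $c\in\ov{a}_{[k]}$, we call $c\at{s}=(h_s)_*(c)$ the \emph{copy of $c$ on $s$}. Every element of $\ov{a}_s$ is such a copy, and $h_*(c\at{s})=c\at{h(s)}$ whenever $h$ is strictly increasing on a finite set containing $s$.
\end{notation}

\section{Polygroupoids and coherent families}

The structures defined in this section are those of \cite[Section~2]{GKK}. We index faces by sets, which shortens the later verifications.

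\begin{definition}
Let $I=P_1,P_2,\ldots,P_n$ be disjoint sets, with maps $\pi^k=(\pi_1,\ldots,\pi_k):P_k\to(P_{k-1})^k$ for $2\leq k\leq n$. A tuple $(p_1,\ldots,p_{k+1})$ from $P_k$ is \emph{compatible} if either $k=1$ and $p_1\neq p_2$, or $k\geq2$ and $\pi_i(p_j)=\pi_{j-1}(p_i)$ for all $i<j$.

Together with a relation $Q\subseteq(P_n)^{n+1}$, these data form an \emph{$n$-ary quasigroupoid} if every value of every $\pi^k$ is compatible, every tuple in $Q$ is compatible, and any two tuples in $Q$ that agree in $n$ coordinates are equal.
\end{definition}

\begin{definition}
A \emph{complex on $[m]$} is a set $K$ of nonempty subsets of $[m]$, each of size at most $n$, which contains all singletons and is closed under nonempty subsets. A family $(p_s:s\in K)$ in a quasigroupoid is \emph{coherent} if $p_s\in P_{|s|}$, the elements $p_{\{i\}}$ are distinct, and $\pi_j(p_s)=p_{d_js}$ whenever $|s|\geq 2$. For a set $w$ of size $k+1$, we write $\vec{p}_w=(p_{d_1w},\ldots,p_{d_{k+1}w})$.
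\end{definition}

In a coherent family, $\vec{p}_w$ is compatible whenever it is defined. The converse is the usual bookkeeping with face maps.

\begin{lemma}
\label{coherent}
Let $k\leq m$, and let $p_s\in P_k$ be given for each $k$-element set $s\subseteq[m]$. If $\vec{p}_w$ is compatible for each $(k+1)$-element set $w\subseteq[m]$, then the $p_s$ extend uniquely to a coherent family on the nonempty subsets of $[m]$ of size at most $k$.
\end{lemma}

\begin{proof}
Given $t$, choose a $k$-element set $s\supseteq t$, and obtain $p_t$ from $p_s$ by applying the projections that delete the elements of $s\setminus t$. The order of deletion is irrelevant because the values of the projections are compatible. The result does not change if we exchange one element of $s\setminus t$ for another, because the $\vec{p}_w$ are compatible. Any two choices of $s$ are joined by such exchanges. Finally, $p_{\{i\}}\neq p_{\{j\}}$ holds by hypothesis if $k=1$, and because $\pi^2(p_{\{i,j\}})$ is compatible if $k\geq2$.
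\end{proof}

In particular, each $p\in P_k$ equals $p_{[k]}$ in a unique coherent family on the nonempty subsets of $[k]$. We call $p_{\{1\}},\ldots,p_{\{k\}}$ the \emph{vertices} of $p$, and say that $p$ is \emph{over} this tuple.\footnote{Thus $\pi_j$ always deletes the $j$th vertex. Definition~2.2 of \cite{GKK} lists the two vertices of an element of $P_2$ in the other order; ours is the order required by the compatibility identities.}

\begin{definition}
\label{poly}
Let $\cH=(I,P_2,\ldots,P_n,Q)$ be an $n$-ary quasigroupoid.
\begin{enumerate}
\item $\cH$ is \emph{locally finite} if only finitely many elements of $P_n$ are over any given tuple.
\item $\cH$ is \emph{connected} if
\begin{enumerate}
\item for $k<n$, every compatible $(k+1)$-tuple from $P_k$ is a value of $\pi^{k+1}$; and
\item for each $i\in[n+1]$, every compatible $(n+1)$-tuple from $P_n$ agrees outside the $i$th coordinate with a tuple in $Q$.
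\end{enumerate}
\item $\cH$ is an \emph{$n$-ary polygroupoid} if it is \emph{associative} in the following sense. Let $p_s\in P_n$ be given for the $n$-element sets $s\subseteq[n+2]$, with $\vec{p}_w$ compatible for each of the $n+2$ sets $w\subseteq[n+2]$ of size $n+1$. If $Q(\vec{p}_w)$ holds for all but possibly one of these $w$, then it holds for all of them.
\item A \emph{regular action} of a group $G$ on $\cH$ is an action on $P_n$ which preserves each fiber of $\pi^n$, is simply transitive on each nonempty fiber, and satisfies
$$Q(p_1,\ldots,p_{n+1})\ \Rightarrow\ Q(p_1,\ldots,g.p_i,\,g.p_{i+1},\ldots,p_{n+1})\qquad(g\in G,\ i\in[n]).$$
\end{enumerate}
\end{definition}

In (3), the element called $p^i_j$ in \cite{GKK} is our $p_{d_jd_i[n+2]}$.

\section{Failure of $(n+1)$-uniqueness yields an $n$-ary polygroupoid}

A set is \emph{relatively $I$-definable} if it is definable in the expansion of $\C$ by a unary predicate for $I$. As in the proof in \cite{GKK}, the base $A$ is named; no other parameters are used.

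\begin{theorem}[Goodrick, Kim, and Kolesnikov]
\label{main}
Let $T$ be stable with $(\leq n)$-uniqueness, where $n\geq2$, and let $A=\acl(A)$. Then $(n+1)$-uniqueness fails over $A$ if and only if there are an infinite Morley sequence $I$ over $A$ and an $n$-ary polygroupoid $\cH=(I,P_2,\ldots,P_n,Q)$ with the following properties:
\begin{enumerate}
\item the sets $P_k$, the maps $\pi^k$, and the relation $Q$ are relatively $I$-definable;
\item $\cH$ is locally finite and connected;
\item some nontrivial finite definable group $G$ has a relatively $I$-definable regular action on $\cH$;
\item if $p,q\in P_n$ are over $(b_1,\ldots,b_n)$ and $\pi^n(p)=\pi^n(q)$, then $\varphi(p)=q$ for some $\varphi\in\Aut(\acl_A(b_1,\ldots,b_n)/\bd_A(b_1,\ldots,b_n))$.
\end{enumerate}
\end{theorem}

\textbf{Until the proof of the converse, we assume that $T$ has $(\leq n)$-uniqueness and that $(n+1)$-uniqueness fails over $A$.} Fix $(a_i:i\geq1)$ and $e$ as in Proposition~\ref{witness}, and maps $h_*$ as in Lemma~\ref{transport}. The $a_i$ are distinct, since otherwise they would be algebraic and $e$ could not be moved. Put $\Gamma=\Gamma([n])$ and $s_j=[n+1]\setminus\{j\}$; in particular, $s_{n+1}=[n]$.

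\subsection{The group $G$}

If $|s|=n$ and the automorphism $\sigma$ fixes $\bd(a_s)$, we record the action of $\sigma$ on $\ov{a}_s$ by
$$\sigma_s=(h_s)_*^{-1}\circ\sigma\circ(h_s)_*\in\Gamma.$$
Let $\Sigma_w$ be the union of the sets $\ov{a}_t$ with $t\subseteq w$ and $|t|<n$, and consider the subgroup
$$H=\bigl\{(\sigma_{s_1},\ldots,\sigma_{s_{n+1}}):\sigma\in\Aut(\C/\Sigma_{[n+1]})\bigr\}\leq\Gamma^{n+1}.$$
Any other set $w$ of size $n+1$ gives the same subgroup. Indeed, $h_w\circ h_{s_j}=h_{d_jw}$, so conjugating by an automorphism that extends $(h_w)_*$ shows that
\begin{equation}
\label{anyw}
(\sigma_{d_1w},\ldots,\sigma_{d_{n+1}w})\in H\qquad\text{for all }\sigma\in\Aut(\C/\Sigma_w).
\end{equation}
For $i\in[n]$, let $\Delta_i(\alpha,\beta)\in\Gamma^{n+1}$ have $\alpha$ in place $i$, $\beta$ in place $i+1$, and $1$ elsewhere.

\begin{lemma}
\label{triangle}
For all $i\in[n]$ and $\beta\in\Gamma$, we have $\Delta_i(\beta,\beta)\in H$.
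\end{lemma}

\begin{proof}
Let $S=[n+2]\setminus\{i,i+1,i+2\}$, so that $|S|=n-1$. The $n$-element subsets of $[n+2]$ containing $S$ are
$$x=S\cup\{i\},\qquad y=S\cup\{i+1\},\qquad z=S\cup\{i+2\}.$$
By Corollary~\ref{faces}(2) with $s=y$ and $v=i+1$, there is an automorphism $\sigma$ with $\sigma_y=\beta$ that fixes $\ov{a}_t$ whenever $S\not\subseteq t$. It also fixes $\ov{a}_S$, which is a proper face of $\ov{a}_y$. Hence $\sigma$ fixes $\Sigma_{[n+2]}$, and $\sigma_t=1$ for every $n$-element set $t\subseteq[n+2]$ other than $x,y,z$. Put $\alpha=\sigma_x$ and $\gamma=\sigma_z$.

In each of the sets $x\cup y$, $x\cup z$, and $y\cup z$, the two elements outside $S$ occupy places $i$ and $i+1$. Applying \eqref{anyw} to these three sets, we find that $\Delta_i(\beta,\alpha)$, $\Delta_i(\gamma,\alpha)$, and $\Delta_i(\gamma,\beta)$ lie in $H$. So does
$$\Delta_i(\beta,\alpha)\,\Delta_i(\gamma,\alpha)^{-1}\,\Delta_i(\gamma,\beta)=\Delta_i(\beta,\beta).\qedhere$$
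\end{proof}

\begin{lemma}
\label{group}
The stabilizer $N$ of $e$ in $\Gamma$ is normal, and $G=\Gamma/N$ is a nontrivial finite abelian group. If we write $G$ additively and let $\chi:\Gamma\to G$ be the quotient map, then
$$\sum_{j=1}^{n+1}(-1)^j\chi(\gamma_j)=0\qquad\text{for all }(\gamma_1,\ldots,\gamma_{n+1})\in H.$$
\end{lemma}

\begin{proof}
Since $e\in\dcl(\ov{a}_{s_1}\cup\ldots\cup\ov{a}_{s_n})$, we have
\begin{equation}
\label{last}
(1,\ldots,1,\gamma)\in H\ \Rightarrow\ \gamma\in N.
\end{equation}
Let $\beta,\gamma\in\Gamma$. By Lemma~\ref{triangle}, $H$ contains
$$\Delta_n(\beta,\beta)=(\ldots,1,\beta,\beta)\quad\text{and}\quad\Delta_{n-1}(\gamma^{-1},\gamma^{-1})\,\Delta_n(\gamma,\gamma)=(\ldots,\gamma^{-1},1,\gamma),$$
where the entries not shown are $1$. Their commutator is $(1,\ldots,1,[\beta,\gamma])$, so $[\beta,\gamma]\in N$. Thus $N$ is normal and $G$ is abelian. The $\Gamma$-orbit of $e$ is finite and has more than one point, so $G$ is finite and nontrivial.

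The alternating sum is a homomorphism $\Gamma^{n+1}\to G$ that vanishes on each $\Delta_i(\beta,\beta)$. Multiplying by such elements for $i=1,\ldots,n$ in turn brings any member of $H$ to the form $(1,\ldots,1,\gamma)$ without leaving $H$. There the sum vanishes by \eqref{last}.
\end{proof}

List the orbit of $e$ without repetition as a tuple $u_n=(e_g:g\in G)$, where $e_{\chi(\gamma)}=\gamma(e)$. Let $G$ act on all $G$-indexed tuples by shifting the coordinates: $g.(x_{g'}:g'\in G)=(x_{g+g'}:g'\in G)$. This action commutes with automorphisms, it is free on conjugates of $u_n$, and $\gamma(u_n)=\chi(\gamma).u_n$ for $\gamma\in\Gamma$. Hence
\begin{equation}
\label{shift}
\sigma(u_n\at{s})=\chi(\sigma_s).u_n\at{s}\qquad\text{whenever $|s|=n$ and $\sigma$ fixes }\bd(a_s).
\end{equation}
By \eqref{shift} and Lemma~\ref{group}, an automorphism that fixes $\Sigma_{[n+1]}$ and all but one of the $u_n\at{s_j}$ fixes the remaining one too. That is,
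\begin{equation}
\label{horn}
u_n\at{s_i}\in\dcl\bigl(\Sigma_{[n+1]}\cup\{u_n\at{s_j}:j\neq i\}\bigr)\qquad\text{for each }i\in[n+1].
\end{equation}

\subsection{The sorts $P_k$ and the relation $Q$}
\label{sorts}

We choose finite tuples $u_k\in\ov{a}_{[k]}$ for $k=n-1,\ldots,1$, in this order, so that:
\begin{enumerate}
\item[(a)] in \eqref{horn}, the set $\Sigma_{[n+1]}$ can be replaced by the tuples $u_{n-1}\at{t}$ with $t\subseteq[n+1]$ and $|t|=n-1$;
\item[(b)] for $2\leq k\leq n$, the type of $u_k$ over the tuples $u_{k-1}\at{t}$ with $t\subseteq[k]$ and $|t|=k-1$ implies $\tp(u_k/\bd(a_1,\ldots,a_k))$;
\item[(c)] $a_1$ is a subtuple of $u_1$.
\end{enumerate}
This is possible because the types involved are algebraic. Once $u_k$ is known, the conditions on $u_{k-1}$ call for finitely many parameters. Each parameter has the form $c\at{t}$ with $c\in\ov{a}_{[k-1]}$, and we put all these $c$ into $u_{k-1}$.

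Define the \emph{standard simplices} $f_s\in\ov{a}_s$, for $1\leq|s|\leq n$, by
$$f_{\{i\}}=u_1\at{\{i\}},\qquad f_s=(u_k\at{s},f_{d_1s},\ldots,f_{d_ks})\quad\text{if }|s|=k\geq2.$$
By induction, $h_*(f_s)=f_{h(s)}$. So the type of $f_s$ depends only on $|s|$, and likewise the type of $\vec{f}_w$ depends only on $|w|$. Let
$$I=\{f_{\{i\}}:i\geq1\}.$$
Its elements are distinct, independent, and of the same type, and $f_{\{i\}}$ is interalgebraic with $a_i$. Thus $I$ is an infinite Morley sequence, and in particular an indiscernible set.

Any conjugate $p$ of $f_{[k]}$, for $k\geq2$, has the form $(u,p_1,\ldots,p_k)$, and we put $\pi_j(p)=p_j$. Iterating these coordinate projections gives the vertices of $p$. Define
\begin{align*}
P_k&=\{\text{conjugates of $f_{[k]}$ whose vertices lie in $I$}\},\\
Q&=\{\text{conjugates of $\vec{f}_{[n+1]}$ that lie in $(P_n)^{n+1}$}\}.
\end{align*}
The sets $P_k$ are disjoint, since their elements are tuples of different lengths. The group $G$ acts on conjugates of $f_{[n]}$ by $g.(u,p_1,\ldots,p_n)=(g.u,p_1,\ldots,p_n)$.

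\begin{lemma}
\label{fibers}
Let $2\leq|s|=k\leq n$. The conjugates $p$ of $f_s$ with $\pi^k(p)=\pi^k(f_s)$ form the $\Gamma(s)$-orbit of $f_s$. If $k=n$, this is also the $G$-orbit of $f_s$.
\end{lemma}

\begin{proof}
The group $\Gamma(s)$ fixes $\pi^k(f_s)$. Conversely, write such a conjugate as $p=(u,\pi^k(f_s))$. Then $u$ and $u_k\at{s}$ have the same type over $\pi^k(f_s)$. By (b), transported to $s$, they have the same type over $\bd(a_s)$. So $p=\gamma(f_s)$ for some $\gamma\in\Gamma(s)$. The last statement follows from \eqref{shift}, as $\chi$ is onto.
\end{proof}

\begin{lemma}
\label{quasi}
$\cH=(I,P_2,\ldots,P_n,Q)$ is an $n$-ary quasigroupoid.
\end{lemma}

\begin{proof}
The tuples $\vec{f}_w$ are compatible, and hence so are their conjugates. Fix $i\in[n+1]$. Every $(n-1)$-element set $t\subseteq[n+1]$ is contained in some $s_j$ with $j\neq i$, so $f_t$ is a subtuple of that $f_{s_j}$. Together with (a), this gives $f_{s_i}\in\dcl(f_{s_j}:j\neq i)$. Therefore two conjugates of $\vec{f}_{[n+1]}$ that agree outside the $i$th coordinate are equal.
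\end{proof}

\begin{lemma}
\label{star}
Let $K$ be a complex on $[m]$, and suppose that for some $v\in[m]$ we have $|s\setminus\{v\}|<n$ for all $s\in K$. If $(p_s:s\in K)$ is a coherent family in $\cH$, then there is an automorphism $\sigma$ with $\sigma(f_s)=p_s$ for all $s\in K$.
\end{lemma}

\begin{proof}
List $K$ in order of size. Since $I$ is an indiscernible set, some automorphism works for all the singletons. Suppose that $|s|\geq2$ and that $\sigma$ works for every $t$ listed before $s$. Then $\sigma^{-1}(p_s)$ is a conjugate of $f_s$ with the same projections as $f_s$. By Lemma~\ref{fibers}, it equals $\gamma(f_s)$ for some $\gamma\in\Gamma(s)$. It suffices to extend $\gamma$ to an automorphism $\tau$ that fixes $\ov{a}_t$ for every earlier $t$, since $\sigma\tau$ then works for $s$ as well.

If $|s|<n$, Corollary~\ref{faces}(1) provides $\tau$, because no earlier $t$ contains $s$. If $|s|=n$, then $v\in s$ and we use Corollary~\ref{faces}(2). The only earlier $t\in K$ that contains $s\setminus\{v\}$ is $s\setminus\{v\}$ itself, and $\gamma$ already fixes that face.
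\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
We check that the quasigroupoid $\cH$ has all the required properties. We use repeatedly that an automorphism which sends the vertices of $f_s$ into $I$ sends $f_s$ into $P_{|s|}$. Likewise, if $|w|=n+1$, an automorphism which sends the vertices of $\vec{f}_w$ into $I$ sends $\vec{f}_w$ into $Q$.

\emph{Definability and local finiteness.} The element $f_{[k]}$ is algebraic over its vertices. Let $\theta_k(x,y_1,\ldots,y_k)$ be a formula which isolates its type over them. Since $I$ is an indiscernible set, the elements of $P_k$ over distinct $b_1,\ldots,b_k\in I$ are exactly the finitely many solutions of $\theta_k(x,b_1,\ldots,b_k)$. So $P_k$ is relatively $I$-definable and $\cH$ is locally finite. The same argument applied to $\vec{f}_{[n+1]}$ defines $Q$, and the $\pi^k$ are coordinate projections.

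\emph{Connectedness.} Let $(p_1,\ldots,p_{k+1})$ be a compatible tuple from $P_k$. By Lemma~\ref{coherent}, it equals $\vec{p}_{[k+1]}$ for a coherent family on the nonempty proper subsets of $[k+1]$. If $k<n$, Lemma~\ref{star} applies to the whole family. It gives $\sigma$ such that $\sigma(f_{[k+1]})\in P_{k+1}$ projects to $(p_1,\ldots,p_{k+1})$. If $k=n$ and $i\in[n+1]$, omit $s_i$ from the complex and apply Lemma~\ref{star} with $v=i$. Then $\sigma(\vec{f}_{[n+1]})$ lies in $Q$ and agrees with $(p_1,\ldots,p_{n+1})$ outside the $i$th coordinate.

\emph{Associativity.} Let the $p_s$ be as in Definition~\ref{poly}(3), and suppose that $Q(\vec{p}_w)$ holds for every $w$ other than $w_0=[n+2]\setminus\{v\}$. Extend them to a coherent family by Lemma~\ref{coherent}. Lemma~\ref{star} gives $\sigma$ with $\sigma(f_s)=p_s$ whenever $|s\setminus\{v\}|<n$. Let $t$ be an $n$-element subset of $w_0$, and put $w=t\cup\{v\}$. The tuples $\sigma(\vec{f}_w)$ and $\vec{p}_w$ both lie in $Q$. They agree except possibly at $t$, since all other $n$-element subsets of $w$ contain $v$. By Lemma~\ref{quasi}, $\sigma(f_t)=p_t$. As $t$ was arbitrary, $\vec{p}_{w_0}=\sigma(\vec{f}_{w_0})\in Q$.

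\emph{The action, and property \textup{(4)}.} Since $T=T^{eq}$, we may identify $G$ with a finite subset of $\dcl(\emptyset)$ in one sort. Each $g\in G$ acts by a permutation of coordinates, so the action is definable. By Lemma~\ref{fibers}, the fiber of $\pi^n$ through $f_{[n]}$ is both a free $G$-orbit and a $\Gamma$-orbit. Now let $p=\rho(f_{[n]})\in P_n$ be over $(b_1,\ldots,b_n)$, where $\rho$ is an automorphism. Then $\rho$ carries that fiber onto the fiber through $p$, and commutes with $G$. It also carries $\ov{a}_{[n]}$ onto $\acl(b_1,\ldots,b_n)$ and $\bd(a_1,\ldots,a_n)$ onto $\bd(b_1,\ldots,b_n)$. This proves (4) and shows that $G$ is simply transitive on the fibers.

Given $i\in[n]$ and $g=\chi(\beta)$, take an automorphism witnessing $\Delta_i(\beta,\beta)\in H$ (Lemma~\ref{triangle}). By \eqref{shift}, it sends $\vec{f}_{[n+1]}$ to
$$(f_{s_1},\ldots,g.f_{s_i},\,g.f_{s_{i+1}},\ldots,f_{s_{n+1}}).$$
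So this tuple is in $Q$. Every tuple in $Q$ is a conjugate of $\vec{f}_{[n+1]}$, and the action commutes with automorphisms and preserves vertices. The implication in Definition~\ref{poly}(4) follows. This completes one direction.

\emph{The converse.} Let $I$, $\cH$, and $G$ be any objects satisfying (1)--(4), and take distinct $b_1,\ldots,b_{n+1}\in I$. By connectedness we can build, in order of size, a coherent family on the nonempty proper subsets of $[n+1]$ with these vertices, and then alter one top face to satisfy $Q$. This gives $(p_1,\ldots,p_{n+1})\in Q$ with $p_j$ over $(b_i:i\neq j)$. By (4), each $p_j$ lies in $\acl(b_i:i\neq j)$. By (3) and (4), some $\varphi\in\Aut(\acl(b_1,\ldots,b_n)/\bd(b_1,\ldots,b_n))$ moves $p_{n+1}$.

Suppose that $T$ had $(n+1)$-uniqueness over $A$, and let $c$ enumerate $I\setminus\{b_1,\ldots,b_n\}$. By Lemma~\ref{extension}, $\varphi$ extends to an automorphism that fixes $\bd_c(b_1,\ldots,b_n)$. This automorphism fixes $I$, so it preserves $Q$. It also fixes $p_1,\ldots,p_n$ and moves $p_{n+1}$. We obtain two distinct tuples in $Q$ that agree in $n$ coordinates, which is a contradiction.
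\end{proof}

\begin{remark}
The proof uses only $k$-uniqueness over $A$ for $2\leq k\leq n$, and $n$-uniqueness over $\acl(Ab)$ for finite tuples $b$. For both parities of $n$, the relation $Q$ that it produces is the restriction to $(P_n)^{n+1}$ of a single complete type over $A$.
\end{remark}

\end{document}
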